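# The exact remainder in the entropic central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the remainder in the Bobkov–Chistyakov–Götze expansion of the relative entropy of normalized i.i.d. sums, in every dimension. This gives necessary and sufficient conditions for every regularly varying rate, and exact asymptotics for regularly varying tails. For example, the relative entropy is $O(1/n)$ if and only if $\mathbf P(|X|>x)=O(x^{-4}\log x)$. We also give an explicit asymptotic equivalent of the relative entropy that needs no moment assumption beyond finite variance.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. random vectors in $\mathbb R^d$ with mean zero and identity covariance. Let $Z$ be standard normal, with law $\gamma$ and density $\varphi$. Write $p_n$ for the density of $Z_n=(X_1+\dots+X_n)/\sqrt n$, and put
$$D_n=\int p_n\log\frac{p_n}{\varphi}\,dx=\int\psi\Big(\frac{p_n}\varphi-1\Big)d\gamma,\qquad \psi(u)=(1+u)\log(1+u)-u .$$
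**We assume throughout that $D_{n_0}<\infty$ for some $n_0$.** Then $D_n\to0$ (Barron [1]; see [2] for $d\ge2$).

The Edgeworth term $q_k$ is the function whose Fourier transform is $e^{-|t|^2/2}$ times the coefficient of $z^k$ in
$$\exp\Big(\sum_{l\ge3}z^{l-2}\,i^l\kappa_l(t\cdot X)/l!\Big),$$
where $\kappa_l$ is the $l$-th cumulant. It is defined when $\mathbf E|X|^{k+2}<\infty$. The ratio $q_k/\varphi$ is a polynomial, and $q_k(-x)=(-1)^kq_k(x)$. When $\mathbf E|X|^{2j+1}<\infty$, put
$$c_j=\sum_{k=2}^{2j}\frac{(-1)^k}{k(k-1)}\sum_{\substack{r_1+\dots+r_k=2j\\ r_i\ge1}}\int\frac{q_{r_1}\cdots q_{r_k}}{\varphi^{k-1}}\,dx .$$
For $\beta\ge0$ the remainder of the expansion is
$$R_n(\beta)=D_n-\sum_{1\le j\le\beta}\frac{c_j}{n^j}.$$
It is defined when $\mathbf E|X|^{2\lfloor\beta\rfloor+1}<\infty$, which is no restriction if $\beta<1$. We always write $s=2\beta+2$.

### Previous results

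Bobkov, Chistyakov and Götze [2] proved the following.

* If $d=1$ and $\mathbf E|X|^s<\infty$, then $R_n(\beta)=o((n\log n)^{-\beta})$.
* If $d\ge2$, $s\ge3$ is an integer and $\mathbf E|X|^s<\infty$, then $R_n(\beta)=o(n^{-\beta}(\log n)^{-(s-d)/2})$. Under a fourth moment this gives $D_n=O(1/n)$ only for $d\le4$.
* For $d=1$, $2<s<4$ and $\eta>1$, certain normal mixtures with $\mathbf E|X|^s<\infty$ satisfy $D_n\ge c(n\log n)^{-\beta}(\log n)^{-\eta}$.

To my knowledge these are still the best results on this remainder. They are the ones reported in the 2025 survey [4, §7]. One-dimensional Berry–Esseen bounds for non-identically distributed summands are in [3].

Another line of work proves $O(1/n)$ bounds with explicit constants under a Poincaré inequality or log-concavity [5–9]. The 2026 paper [8] names the finite fourth moment as the best known condition for that rate. Our results concern a fixed law in a fixed dimension, and we do not track constants.

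### New results

Write $Y=X/\sqrt n$ and
$$T(x)=\mathbf E\big[|X|^2;\,|X|>x\big],\qquad V(a)=\mathbf E(|X|^2-a)_+,\qquad G_n(x)=n\,\mathbf E\big[e^{x\cdot Y-|Y|^2/2};\,|Y|>1\big].$$
The first theorem supplies the term missing from the expansion. It is the contribution of a single large summand.

**Theorem 1.** (a) *Let $m\ge2$ be an integer with $\mathbf E|X|^m<\infty$, and put $\tau_n=n\mathbf E[|Y|^m\min(1,|Y|)]$. For every $\vartheta<m/(m-1)$,*
$$D_n=\sum_{1\le j\le (m-1)/2}\frac{c_j}{n^j}+\int\psi(G_n)\,d\gamma+O(\tau_n^{\vartheta}).$$

(b) *Let $\beta>0$ and $\mathbf E|X|^u<\infty$ for all $0<u<s$. For every $\epsilon\in(0,1)$ there is $\delta>0$ such that, for large $n$,*
$$\frac{1-\epsilon}2V\big(2(1+\epsilon)\beta n\log n\big)-n^{-\beta-\delta}\le R_n(\beta)\le\frac{1+\epsilon}2V\big(2(1-\epsilon)\beta n\log n\big)+n^{-\beta-\delta}.$$

**Theorem 2 (characterization of rates).** *Let $\rho>0$ be regularly varying at infinity with index $-\beta\le0$, and let $\rho(t)\to0$. Suppose $R_n(\beta)$ is defined. Then*
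$$R_n(\beta)=O(\rho(n))\iff T\Big(\sqrt{n\log(1/\rho(n))}\Big)=O(\rho(n)).$$
*The same holds with $o$ on both sides.*

**Corollary 3.** *Let $d\ge1$ and let $s=2\beta+2>2$ be real. In* (a) *and* (b) *suppose $R_n(\beta)$ is defined.*

(a) *$R_n(\beta)=o((n\log n)^{-\beta})$ if and only if $\mathbf P(|X|>x)=o(x^{-s})$.*

(b) *$\sum_{n\ge n_0} n^{-1}(n\log n)^{\beta}|R_n(\beta)|<\infty$ if and only if $\mathbf E|X|^s<\infty$.*

(c) *$D_n=O(n^{-\beta})$ if and only if $\mathbf P(|X|>x)=O(x^{-s}\log^\beta x)$ and all cumulants of $X$ of orders $3\le k<\beta+2$ vanish. In particular,*
$$D_n=O(1/n)\iff \mathbf P(|X|>x)=O(x^{-4}\log x).$$

Part (a) extends the main theorem of [2] to all dimensions and all real $s>2$, with no loss of logarithms. It also replaces the moment hypothesis by a weaker one that is necessary.

**Theorem 4 (exact asymptotics).** (a) *If $\mathbf P(|X|>x)$ is regularly varying with index $-s<-2$, then*
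$$R_n(\beta)\sim n\log n\;\mathbf P\Big(|X|>\sqrt{(s-2)\,n\log n}\Big).$$
(b) *If $T$ is positive and slowly varying, then*
$$D_n\sim\tfrac12\,T\Big(\sqrt{n\log(1/T(\sqrt n))}\Big).$$

For instance, if $\mathbf P(|X|>x)\sim a x^{-4}\log x$, then $nD_n\to c_1+a/8$.

The last theorem assumes neither extra moments nor regular tails. Let $\varphi_t$ be the $N(0,tI)$ density, and put
$$h_n(x)=n\big(\mathbf E\,\varphi_{1-1/n}(x-Y)-\varphi(x)\big).$$
This function involves only one summand.

**Theorem 5 (universal equivalent).** *If $X$ is not Gaussian, then*
$$D_n\sim\int\psi\big(|h_n|/\varphi\big)\,d\gamma .$$

**Credits.** For the Kolmogorov distance, characterizations of rates go back to Ibragimov [10] and Heyde [11], and universal leading terms to Hall [12]. The proofs below use Bergström's expansion [13], and a splitting of the summands in the manner of Prokhorov and of Bally and Caramellino [14]. Discarding an exponentially small unbounded part of $p_n$ follows [2]. The threshold $\sqrt{(s-2)n\log n}$ is familiar from A. V. Nagaev's work on large deviations and also appears in [2]. Unlike [2], we use no local limit theorem and work in a weighted $L^1$ norm. Karamata's theorem and Potter's bounds are used as in [16, §1.5].

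## 2. Tools

Constants $c,C>0$ may depend on the law of $X$ and on fixed parameters, but not on $n$. Throughout, $n$ is large. We identify densities with measures and put $\varphi_0=\delta_0$.

The weight $w(x)=(1+|x|)^2$ is convex and satisfies $w(x+y)\le w(x)w(y)$. Put
$$\|\eta\|=\int w\,d|\eta|,\qquad \|f\|_{(K)}=\sum_{|\alpha|\le K}\|\partial^\alpha f\|.$$
Then $\|\eta*\eta'\|\le\|\eta\|\|\eta'\|$ and $\sup|f|\le\|f\|_{(d)}$. The norm of $L^p(\gamma)$ is written $\|\cdot\|_p$.

Let $\mu$ be the law of $Y$. Then $p_n=\mu^{*n}$, and $\|\mu^{*k}\|\le C$ for $k\le n$. Define
$$\Delta=n(\mu-\varphi_{1/n}),\qquad \nu=n\mu|_{\{|y|>1\}},\qquad \Delta'=\Delta-\nu .$$
Thus $G_n\varphi=\nu*\varphi$ and $h_n=\Delta*\varphi_{1-1/n}$. The measure $\Delta$ annihilates polynomials of degree at most 2. For fixed $k$ and $C_0$,
$$\int|y|^ke^{C_0|y|^2}d|\Delta'|\le C\big(n\mathbf E[|Y|^k;|Y|\le1]+n^{1-k/2}\big).\tag{1}$$

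We use Young's inequality
$$ab\le\psi(a)+e^b-1-b\qquad(a\ge-1,\ b\in\mathbb R).\tag{2}$$
We also use $\psi(a)\le a\log(1+a)$ and $\log(1+a)\le a^b/b$, valid for $a\ge0$ and $0<b\le1$.

For $m\ge2$ let
$$\mathcal T_mf(y)=f(\cdot-y)-\sum_{|\alpha|\le m}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha f .$$
For $1\le p<\infty$ and $1/4\le t\le1$ we have
$$\|\mathcal T_mf(y)\|\le C|y|^m\min(1,|y|)\,\|f\|_{(m+1)},\tag{3}$$
$$\|\mathcal T_m\varphi_t(y)/\varphi\|_p\le C|y|^{m+1}e^{C|y|^2}.\tag{4}$$
For (3), use $\|f(\cdot-y)\|\le w(y)\|f\|$, together with Taylor's integral formula if $|y|\le1$ and the triangle inequality otherwise. For (4), use Taylor's formula with the bounds $|\partial^\alpha\varphi_t(x)|\le C(1+|x|)^{|\alpha|}\varphi(x)$ and $\varphi(x-y)\le e^{x\cdot y}\varphi(x)$.

**Lemma 6.** *Fix $K\ge1$. If $j,k\ge0$ are integers with $n/2\le j+k\le n$, then $\mu^{*k}*\varphi_{j/n}=Q+\eta$, where $Q,\eta\ge0$, $\|Q\|_{(K)}\le C$ and $\|\eta\|\le Ce^{-cn}$.*

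*Proof.* If $j\ge n/4$, take $\eta=0$. Otherwise $k\ge n/4$, and it suffices to decompose $\mu^{*k}$.

Let $f$ be the density of $X_1+\dots+X_{n_0}$. Then $f*f$ dominates the nonzero continuous function $\min(f,1)*\min(f,1)$. Hence $f*f=\lambda g_0+(1-\lambda)g_1$, with $0<\lambda<1$ and probability densities $g_0,g_1$, where $g_0$ is the square of a $C_c^\infty$ function. In particular the Fisher information $I(g_0)=\int|\nabla g_0|^2/g_0$ is finite.

Group the $k$ summands into $N=\lfloor k/(2n_0)\rfloor$ blocks of length $2n_0$ and a leftover. Let independent coins decide whether each block sum is drawn from $g_0$ or from $g_1$. Let $Q$ be the part of $\mu^{*k}$ on which at least $\lambda N/2$ coins choose $g_0$, and let $\eta$ be the rest. The mass of $\eta$ is at most $e^{-cn}$. Given the coins, the normalized sum has second moment at most $Cn$. This gives the bound on $\|\eta\|$.

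Put $L=\lfloor\lambda N/(2K)\rfloor\asymp n$. Let $g$ be the density of the centered sum of $L$ independent $g_0$-vectors, divided by $\sqrt n$. Separating the first $KL$ blocks drawn from $g_0$ gives $Q=g^{*K}*\zeta$ for a positive measure $\zeta$. Since $g$ is centered and $w$ is convex, $\|\zeta\|\le\|Q\|\le C$.

Stam's inequality gives $I(g)\le (n/L)I(g_0)\le C$, and the fourth moments of $g$ are bounded. Therefore
$$\int w|\nabla g|\le\Big(I(g)\int w^2g\Big)^{1/2}\le C.$$
Putting at most one derivative on each factor $g$ gives $\|Q\|_{(K)}\le C$. ∎

**Lemma 7.** *Fix $M_0>0$. If $|r|\le p_n+M_0$, then*
$$\int|r|\log\Big(1+\frac{p_n+M_0}{\varphi}\Big)dx\le C(\|r\|+e^{-cn}).$$

*Proof.* Let $f$ be the density of $\mu^{*n_0}$. It is a rescaling of $p_{n_0}$, so $D_{n_0}<\infty$ gives $\int f\log_+f\le C\log n$. Apply Lemma 6 to $\mu^{*(n-n_0)}$ with $K=d$. This gives $p_n\le M+v$, where $M\ge\max(M_0,1)$ is a constant and $v=f*\eta$. By Jensen's inequality for the subprobability measure $\eta$,
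$$\int v\log_+v\le\eta(\mathbb R^d)\int f\log_+f\le Ce^{-cn}.$$
Where $v\le M$, the integrand in the lemma is at most $Cw|r|$. Where $v>M$, we have $|r|\le p_n+M_0\le3v$, so the integrand is at most $Cw|r|+3v\log v$. ∎

**Lemma 8.** *Suppose that, for a fixed $K$, $\|\Delta*f\|\le C\sigma_n\|f\|_{(K)}$ for all $f$. Then for fixed $N\ge1$,*
$$\Big\|p_n-\sum_{j=0}^{N-1}\binom nj n^{-j}\Delta^{*j}*\varphi_{1-j/n}\Big\|\le C(\sigma_n^N+e^{-cn}).$$

*Proof.* Iterating $a^n-b^n=(a-b)\sum_k a^kb^{n-1-k}$ gives Bergström's identity: the difference equals
$$n^{-N}\sum_{k=0}^{n-N}\binom{n-1-k}{N-1}\Delta^{*N}*\mu^{*k}*\varphi_{(n-N-k)/n}.$$
The binomial coefficients sum to $\binom nN\le n^N$. Apply Lemma 6 with $NK$ derivatives. Convolution commutes with differentiation, so $\|\Delta^{*N}*Q\|\le C\sigma_n^N$. Since $\|\Delta\|\le Cn$, we also have $\|\Delta^{*N}*\eta\|\le Cn^Ne^{-cn}$. ∎

## 3. Proof of Theorem 1

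### Part (a)

Write $\tau=\tau_n$ and $G=G_n$. By monotone and dominated convergence,
$$cn^{-(m-1)/2}\le\tau=o(n^{-(m-2)/2}).$$
Put $\sigma=\tau^{1/(m-1)}$. Then $n^{-1/2}+\tau\le C\sigma$ and $\sigma^m=\tau\sigma$. Also
$$\int G\,d\gamma=\nu(\mathbb R^d)\le\int|y|^md\nu\le\tau.$$

**Step 1: the density.** Write $\Delta*f=Af+Bf$, where
$$Af=\sum_{3\le|\alpha|\le m}n^{1-|\alpha|/2}\,\frac{\mathbf EX^\alpha-\mathbf EZ^\alpha}{\alpha!}(-\partial)^\alpha f,\qquad Bf=\int\mathcal T_mf(y)\,\Delta(dy).$$
Both operators commute with derivatives. We have $\|Af\|\le Cn^{-1/2}\|f\|_{(m)}$, and (3) gives $\|Bf\|\le C\tau\|f\|_{(m+1)}$.

Apply Lemma 8 with $N=m$. For $j\ge2$, every term of $(A+B)^j\varphi_{1-j/n}$ that contains $B$ has norm $O(\tau\sigma)$. Also $\|B(\varphi_{1-1/n}-\varphi)\|\le C\tau/n$. Hence, in the norm $\|\cdot\|$,
$$p_n=F_n+B\varphi+O(\tau\sigma),\qquad F_n=\sum_{j=0}^{m-1}\binom njn^{-j}A^j\varphi_{1-j/n}.$$

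The operator $\binom njn^{-j}A^j$ is a polynomial in $n^{-1/2}$. Expanding $\varphi_t$ about $t=1$ therefore gives
$$F_n=\varphi+\sum_{k=1}^{m-1}n^{-k/2}\tilde q_k+O(n^{-m/2}),$$
where each $\tilde q_k/\varphi$ is a polynomial independent of $n$. In particular,
$$p_n=\varphi+\sum_{k=1}^{m-2}n^{-k/2}\tilde q_k+o(n^{-(m-2)/2}).$$
Take Fourier transforms at a fixed point and compare with the cumulant expansion of $\hat p_n$. This shows that $\tilde q_k=q_k$ for $k\le m-2$.

Next,
$$B\varphi-G\varphi=\int\mathcal T_m\varphi(y)\,\Delta'(dy)-\sum_{|\alpha|\le m}\frac{\partial^\alpha\varphi}{\alpha!}\int(-y)^\alpha\nu(dy).$$
By (1) and (4), $\|B\varphi/\varphi-G\|_p=O(\tau)$ for every finite $p$.

Put $P=\sum_{k=1}^{m-2}n^{-k/2}q_k/\varphi$. Since $n^{-(m-1)/2}\le C\tau$, we have shown that
$$p_n=(1+a+G)\varphi+r,\qquad\|r\|=O(\tau\sigma),\qquad\|a-P\|_p=O(\tau)\quad(p<\infty).\tag{5}$$
In particular $\|a\|_p=O(\sigma)$.

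The function $a1_{\{|a|>1/2\}}$ is bounded in absolute value by $2^{m-1}|a|^m$, so it is $O(\sigma^m)=O(\tau\sigma)$ in every $L^p(\gamma)$. Moving it into $r$, we may assume in (5) that $|a|\le1/2$.

**Step 2: removing $r$.** Let $U=p_n/\varphi-1\ge-1$ and $v=a+G\ge-1/2$. We have $0\le(1+v)\varphi\le2$, so $|r|\le p_n+2$.

By convexity, the slope of the chord of $\psi$ between $U$ and $v$ is at least the slope between $-1$ and $-1/2$, which exceeds $-2$. It is at most $\psi'(\max(U,v))\le\log((p_n+2)/\varphi)$. Hence, by Lemma 7,
$$\Big|D_n-\int\psi(a+G)\,d\gamma\Big|\le2\int|r|\log\Big(1+\frac{p_n+2}\varphi\Big)dx=O(\tau\sigma).$$

**Step 3: separating $a$ from $G$.** Since $|a|\le1/2$,
$$|\psi(a+G)-\psi(a)-\psi(G)|=\Big|\int_0^a\!\!\int_0^G\frac{dy\,dx}{1+x+y}\Big|\le2|a|\log(1+G)\le2p\,|a|\,G^{1/p}$$
for any $p>1$. By Hölder's inequality the $\gamma$-integral of this is $O(\sigma\tau^{1/p})$. For $p$ close to 1 this is $O(\tau^\vartheta)$.

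**Step 4: the polynomial part.** By Taylor's formula, (5) and Hölder's inequality,
$$\int\psi(a)\,d\gamma=\sum_{k=2}^{m-1}\frac{(-1)^k}{k(k-1)}\int P^kd\gamma+O(\tau\sigma).$$
Expand the sum in powers $n^{-l/2}$. The terms with $l\ge m$ are $O(\tau\sigma)$. The terms with $l$ odd vanish by the parity of the $q_k$. If $l=2j\le m-1$, then $r_1+\dots+r_k=2j$ with $k\ge2$ forces $k\le m-1$ and $r_i\le m-2$. So the coefficient of $n^{-j}$ is exactly $c_j$. This proves (a). ∎

### Part (b)

We prove a more general statement.

**Proposition 9.** *In the setting of Theorem 1(a), let $0<\rho_n\to0$ satisfy $\tau_n\le\rho_n^{1-o(1)}$, and put $L=\log(1/\rho_n)$. For each $\epsilon\in(0,1)$ there is $\delta>0$ such that, for large $n$,*
$$\frac{1-\epsilon}2V(2(1+\epsilon)nL)-\rho_n^{1+\delta}\le D_n-\sum_{j\le(m-1)/2}\frac{c_j}{n^j}\le\frac{1+\epsilon}2V(2(1-\epsilon)nL)+\rho_n^{1+\delta}.$$

*Proof.* By Theorem 1(a) with $\vartheta>1$, it suffices to prove these bounds for $H=\int\psi(G)d\gamma$. Note that $\int(|y|^2-\ell^2)_+\,d\nu=V(n\ell^2)$ for $\ell\ge1$.

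*Lower bound.* Take $\ell^2=2(1+\epsilon)L$ and the convex function $\theta(x)=\frac{1-\epsilon}2(|x|^2-\ell^2)_+$. By (2) and Jensen's inequality,
$$H\ge\int\mathbf E\,\theta(y+Z)\,\nu(dy)-\int(e^\theta-1)d\gamma\ge\frac{1-\epsilon}2V(n\ell^2)-\int(e^\theta-1)d\gamma .$$
Choose $b$ with $(1+\epsilon)^{-1}<b<1$. Then $b>1-\epsilon$, so $e^\theta-1\le e^{b(|x|^2-\ell^2)/2}$. The last integral is therefore at most $C\rho_n^{b(1+\epsilon)}$, and $b(1+\epsilon)>1$.

*Upper bound.* Since $x\cdot y-|y|^2/2\le|x|^2/2$, we have $G(x)\le\tau e^{|x|^2/2}$. Hence
$$H\le\int G\log(1+G)\,d\gamma\le\int\mathbf E\log\big(1+\tau e^{|y+Z|^2/2}\big)\,\nu(dy).$$
Now take $\ell^2=2(1-\epsilon)L$. Then
$$\tfrac12|y+Z|^2\le\tfrac{1+\epsilon}2(|y|^2-\ell^2)_++(1-\epsilon^2)L+|Z|^2/\epsilon .$$
For $t,u\ge0$ we have $\log(1+te^u)\le u+\log(1+t)\le u+(4/\epsilon)t^{\epsilon/4}$. Therefore
$$H\le\frac{1+\epsilon}2V(n\ell^2)+C\tau\big(\tau\rho_n^{\epsilon^2-1}\big)^{\epsilon/4}\,\mathbf Ee^{|Z|^2/4}.$$
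The last term is at most $\rho_n^{1+\epsilon^3/4-o(1)}$. ∎

To prove Theorem 1(b), choose the integer $m$ with $m<s\le m+1$. For $m\le u<s$ we have $\tau_n\le n\mathbf E|Y|^u=Cn^{1-u/2}$. So Proposition 9 applies with $\rho_n=n^{-\beta}$. Moreover $\beta\le(m-1)/2$, and the terms $c_jn^{-j}$ with $j>\beta$ are absorbed in the error. ∎

Since $\frac12T(\sqrt{2a})\le V(a)\le T(\sqrt a)$, the choice $\epsilon=1/2$ gives, under the hypothesis of Theorem 1(b),
$$\tfrac18T\big(\sqrt{6\beta n\log n}\big)-n^{-\beta-\delta}\le R_n(\beta)\le T\big(\sqrt{\beta n\log n}\big)+n^{-\beta-\delta}.\tag{6}$$

## 4. Rates and exact asymptotics

For the converse statements we must first recover moments from entropy bounds.

**Lemma 10.** *For all large $n$ and all $\ell\ge2\sqrt d$,*
$$D_n\ge\tfrac1{16}T(4\ell\sqrt n)-2^{d/2}e^{-\ell^2/4}.$$

*Proof.* Let $\theta(x)=\frac14(|x|^2-\ell^2)_+$. By (2),
$$D_n\ge\mathbf E\,\theta(Z_n)-\int(e^\theta-1)d\gamma\ge\mathbf E\,\theta(Z_n)-2^{d/2}e^{-\ell^2/4}.$$
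Put $Y_i=X_i/\sqrt n$. Let $E_i$ be the event that $|Y_j|\le1$ for all $j\ne i$ and $|\sum_{j\ne i}Y_j|\le\ell$. It is independent of $Y_i$, and $\mathbf P(E_i)\ge1-T(\sqrt n)-d/\ell^2\ge1/2$.

The events $E_i\cap\{|Y_i|>4\ell\}$, $1\le i\le n$, are disjoint. On the $i$-th of them $|Z_n|\ge\frac34|Y_i|$, so $\theta(Z_n)\ge|Y_i|^2/8$. Summing over $i$ proves the lemma. ∎

**Lemma 11.** *Let $\beta>0$ and suppose $R_n(\beta)$ is defined. Suppose $R_n(\beta)\le n^{-\beta+o(1)}$ along a sequence that meets $[2^k,2^{k+1})$ for every large $k$. Then $\mathbf E|X|^u<\infty$ for all $0<u<2\beta+2$.*

*Proof.* Let $2\beta_0+2=\sup\{u:\mathbf E|X|^u<\infty\}$, and suppose $\beta_0<\beta$. We claim that along the sequence, for some $\delta>0$,
$$T(C\sqrt{n\log n})=O(n^{-\beta_0-\delta}).$$
If $\beta_0>0$, this follows from (6) at $\beta_0$, because $R_n(\beta_0)=R_n(\beta)+\sum_{\beta_0<j\le\beta}c_jn^{-j}$. If $\beta_0=0$, then $\mathbf E|X|^3=\infty$, so $\beta<1$ and $R_n(\beta)=D_n$. The claim then follows from Lemma 10 with $\ell^2=4\log n$.

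Since $T$ is monotone, the claim gives $T(x)=O(x^{-2\beta_0-\delta})$. Then $\mathbf E|X|^u=(u-2)\int_0^\infty x^{u-3}T(x)dx$ is finite for some $u>2\beta_0+2$, a contradiction. ∎

**Proof of Theorem 2.** Put $\rho_n=\rho(n)$, $L=\log(1/\rho_n)$ and $b_n=\sqrt{nL}$. For fixed $\kappa>0$ we have $b_{\lfloor\kappa n\rfloor}\sim\sqrt\kappa\,b_n$ and $\rho_{\lfloor\kappa n\rfloor}\asymp\rho_n$. Since $T$ is monotone, the condition $T(\lambda b_n)=O(\rho_n)$ does not depend on the constant $\lambda>0$. The same is true with $o$.

*Case $\beta>0$.* Here $b_n\asymp\sqrt{n\log n}$. Either side of the equivalence implies that all moments of order less than $s$ are finite. For the left side this is Lemma 11. The right side gives $T(x)\le x^{-2\beta+o(1)}$. So (6) applies, and it proves both equivalences because $n^{-\beta-\delta}=o(\rho_n)$.

*Case $\beta=0$.* Lemma 10 with $\ell^2=8L$ gives $T(4\sqrt8\,b_n)\le16D_n+C\rho_n^2$. This proves necessity of the tail condition.

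Conversely, assume $T(b_n)=O(\rho_n)$. We have $L=o(\log n)$, so $n'=\lfloor n/(2L)\rfloor\to\infty$. Potter's bounds give $L^{-1}\le\rho_{n'}/\rho_n\le L$. Hence $b_{n'}\le\sqrt n$ and $T(\sqrt n)\le C\rho_nL$. The function $\rho\log(1/\rho)$ is slowly varying. So, with $m=2$, Karamata's theorem gives
$$\tau_n=n^{-1/2}\int_0^{\sqrt n}T(x)\,dx\le C\rho_nL.\tag{7}$$
Proposition 9 with $\epsilon=1/2$ now gives $0\le D_n\le T(b_n)+\rho_n^{1+\delta}$. This proves sufficiency for both $O$ and $o$. ∎

**Proof of Corollary 3.** The identity
$$T(x)=x^2\mathbf P(|X|>x)+2\int_x^\infty t\,\mathbf P(|X|>t)\,dt$$
shows that the tail conditions in (a) and (c) are equivalent to $T(x)=o(x^{-2\beta})$ and $T(x)=O(x^{-2\beta}\log^\beta x)$, respectively.

(a) Apply Theorem 2 with $\rho(t)=(t\log t)^{-\beta}$.

(b) If the series converges, every late dyadic block contains an $n$ with $|R_n(\beta)|\le n^{-\beta}$. By Lemma 11, (6) therefore holds under either condition. For any $\lambda>0$,
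$$\sum_n\frac{(n\log n)^\beta}nT(\lambda\sqrt{n\log n})=\mathbf E\Big[|X|^2\sum_{n:\ \lambda^2n\log n<|X|^2}\frac{(n\log n)^\beta}n\Big].$$
The inner sum is of order $|X|^{2\beta}$ for large $|X|$. Together with (6), this proves (b).

(c) If $D_n=O(n^{-\beta})$, Lemma 10 with $\ell^2=4\beta\log n$ gives the tail condition. Under the tail condition $R_n(\beta)$ is defined, and Theorem 2 gives $R_n(\beta)=O(n^{-\beta})$. Then $D_n=O(n^{-\beta})$ exactly when $c_j=0$ for all $j<\beta$.

If the cumulants of orders $3,\dots,j+1$ vanish, then $q_1=\dots=q_{j-1}=0$ and $c_j=\frac12\int q_j^2/\varphi$. This is zero exactly when the cumulants of order $j+2$ vanish. Induction on $j$ finishes the proof. ∎

**Proof of Theorem 4.** (a) By Karamata's theorem,
$$V(a)=\int_a^\infty\mathbf P(|X|^2>t)\,dt\sim\beta^{-1}a\,\mathbf P(|X|^2>a).$$
So $V$ is regularly varying with index $-\beta$, and $n^{-\beta-\delta}=o(V(n\log n))$. In Theorem 1(b), let $n\to\infty$ and then $\epsilon\to0$. This gives $R_n(\beta)\sim\frac12V(2\beta n\log n)$, which is the claim.

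(b) Take $m=2$ and $\rho_n=T(\sqrt n)$. The identity in (7) and Karamata's theorem give $\tau_n\sim\rho_n$. For $\lambda>1$ we have $(1-\lambda^{-2})T(\lambda x)\le V(x^2)\le T(x)$, so $V(x^2)\sim T(x)$. By Potter's bounds $T(\sqrt{nL})\ge\rho_n/L$, so $\rho_n^{1+\delta}=o(T(\sqrt{nL}))$. Apply Proposition 9 and let $\epsilon\to0$. ∎

## 5. Proof of Theorem 5

Put
$$\mathcal N(f)=\int\psi(|f|/\varphi)\,d\gamma,\qquad h=h_n,\qquad \Lambda=\mathcal N(h),\qquad\sigma=\|h\|.$$
Note that
$$\mathcal N(f)\le\int|f|\log(1+|f|/\varphi)\,dx.\tag{8}$$
By (3) with $m=2$, we have $\|h\|_{(d)}\le C\int|y|^2\min(1,|y|)\,d|\Delta|\to0$. Hence $\sigma\to0$, and (8) gives $\Lambda\le C\sigma\to0$.

The main point is that $\sigma$, although it measures only a smoothed version of $\Delta$, controls every term of Bergström's expansion.

**Step 1: $\sigma$ controls the tails.** We have $\hat\Delta(t)=e^{(1-1/n)|t|^2/2}\hat h(t)$, and the derivatives of $\hat h$ of order at most 2 are bounded by $\sigma$. Therefore
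$$\int y^\alpha e^{it\cdot y}\Delta(dy)=O(\sigma)\qquad(|\alpha|\le2),\tag{9}$$
uniformly for $t$ in bounded sets. For even $K\ge4$ define
$$\omega(y)=\sum_{i=1}^dy_i^2\int_0^1\sin^{K-2}(ty_i)\,dt\asymp\min(|y|^2,|y|^K).$$
By (9), $\int\omega\,d\Delta=O(\sigma)$. Adding back the Gaussian part of $\Delta$ gives
$$n\,\mathbf E\min(|Y|^2,|Y|^K)\le C(\sigma+n^{1-K/2}).\tag{10}$$

We claim that $K$ can be chosen so that
$$n^{1-K/2}\le C\sigma.\tag{11}$$
Suppose first that $\mathbf E|X|^K=\infty$ for some even $K\ge4$. The left side of (10), divided by $n^{1-K/2}$, is at least $\mathbf E[|X|^K;|X|\le\sqrt n]$. This tends to infinity, so (11) follows.

Otherwise all moments are finite. Since $X$ is not Gaussian and normal laws are determined by their moments, there are $t\in\mathbb R^d$ and a least $k\ge3$ with $\mathbf E(t\cdot X)^k\ne\mathbf E(t\cdot Z)^k$. Then $|\hat\Delta(t)|\sim cn^{1-k/2}$, and (9) gives (11) for any even $K\ge k$.

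Fix $K$ satisfying (11). By (1), (10) and (11), for any fixed $C_0$,
$$\|\nu\|=O(\sigma),\qquad\int|y|^Ke^{C_0|y|^2}d|\Delta'|=O(\sigma).\tag{12}$$

**Step 2: $\sigma$ controls the moments of $\Delta'$.** Let $\mathcal A$ be the Taylor polynomial of $\arcsin$ of order $K$ at zero. For $|\alpha|<K$, the trigonometric polynomial $s_\alpha(y)=\prod_i\mathcal A(\sin y_i)^{\alpha_i}$ satisfies $|s_\alpha(y)-y^\alpha|\le C|y|^K$ on $\mathbb R^d$. By (9) and (12),
$$\int y^\alpha d\Delta'=\int s_\alpha\,d\Delta-\int s_\alpha\,d\nu+O(\sigma)=O(\sigma).$$
Now use (3) and (4) with $m=K-1$, together with (12). This gives
$$\|\Delta*f\|\le C\sigma\|f\|_{(K)},\qquad\|(\Delta'*\varphi_t)/\varphi\|_3\le C\sigma\quad(1/4\le t\le1).\tag{13}$$
By Lemma 8 with $N=3$, and by (11),
$$p_n-\varphi=h+g+r,\qquad g=\frac{n-1}{2n}\,(\Delta*\varphi_{1/2-1/n})^{*2},\qquad\|r\|=O(\sigma^3).\tag{14}$$
Also $\sup|g|\le\|g\|_{(d)}\le C\sigma^2$.

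**Step 3: $g$ and $r$ are negligible.** We start with a weighted Pinsker inequality, in the spirit of [15]. Put $\kappa_\ell=\int_{|x|\ge\ell}w^2e^{w/8}d\gamma$. This is finite and tends to 0 as $\ell\to\infty$. For $0<\lambda\le1/8$, inequality (2) with $a=|h|/\varphi$ and $b=\lambda w$ gives
$$\int_{|x|\ge\ell}w|h|\,dx\le\Lambda/\lambda+\lambda\kappa_\ell.$$
By (11), $\Lambda>0$. For fixed $\ell$ and large $n$ we may take $\lambda=\sqrt{\Lambda/\kappa_\ell}$, so
$$\int_{|x|\ge\ell}w|h|\,dx\le2\sqrt{\kappa_\ell\Lambda}.\tag{15}$$
With $\ell=0$ this gives $\sigma^2\le C\Lambda$. Since $|r|\le p_n+C$, Lemma 7 and (8) now give $\mathcal N(r)=O(\sigma^3)=o(\Lambda)$.

For $g$ the same argument gives only $O(\Lambda)$, so more is needed. Call a sequence of signed measures $\eta_n$ *tight* if $\|\eta_n\|$ is bounded and
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\int_{|x|\ge\ell}w\,d|\eta_n|=0.$$
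Sums and convolutions of tight sequences are tight, because $w$ is submultiplicative.

By (15), $h/\sqrt\Lambda$ is tight. By (13) and Hölder's inequality, $\Delta'*\varphi_{t_n}/\sqrt\Lambda$ is tight for any $t_n\in[1/4,1]$. Subtracting, $\nu*\varphi_{1-1/n}/\sqrt\Lambda$ is tight.

The measure $\nu$ is positive, and $\varphi_{1-1/n}$ gives mass at least $c$ to the unit ball. Hence
$$\int_{|y|\ge\ell+1}w\,d\nu\le C\int_{|x|\ge\ell}w\,(\nu*\varphi_{1-1/n})\,dx .$$
Together with (12), this shows that $\nu/\sqrt\Lambda$ is tight. Therefore $(\Delta'+\nu)*\varphi_{1/2-1/n}/\sqrt\Lambda$ is tight, and so $g/\Lambda$ is tight.

Since $\sup|g|\to0$, the factor $\log(1+|g|/\varphi)$ is at most $Cw$ and tends to zero uniformly on bounded sets. By (8) and tightness, $\mathcal N(g)=o(\Lambda)$.

**Step 4: conclusion.** For $a\ge0$ and $\lambda\ge1$,
$$\psi(\lambda a)=\lambda\int_0^a\log(1+\lambda t)\,dt\le\lambda^2\psi(a).$$
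With convexity this gives $\mathcal N(f_1+f_2)\le\mathcal N(f_1)/t+\mathcal N(f_2)/(1-t)$ for $0<t<1$. Optimizing in $t$ shows that $\sqrt{\mathcal N}$ satisfies the triangle inequality. By (14) and Step 3,
$$\mathcal N(g+r)=o(\Lambda),\qquad \mathcal N(p_n-\varphi)\sim\Lambda.$$

It remains to remove the absolute value. Let $U=p_n/\varphi-1$, whose negative part satisfies $U_-\le1$. Then $|\psi(U)-\psi(|U|)|\le CU_-^3$. Since $\nu\ge0$, (14) gives
$$U_-\le\frac{|\Delta'*\varphi_{1-1/n}|}\varphi+\min\Big(1,\frac{|g+r|}\varphi\Big).$$
Using (13) and the bound $\min(1,a)^3\le C\psi(a)$ for $a\ge0$, we obtain
$$|D_n-\mathcal N(p_n-\varphi)|\le C\sigma^3+C\mathcal N(g+r)=o(\Lambda).$$
Hence $D_n\sim\Lambda$. ∎
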